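\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Spin Network Generating Functionals\\ from Gauge Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coherent $\SU(2)$ spin network amplitudes of a graph are collected in a generating functional which, by a theorem of Freidel and Hnybida, is the inverse square of a sum over disjoint cycles. We give a short proof of this theorem for arbitrary graphs. Fixing the gauge at one vertex and completing a square shows that the inverse square root of the functional is at most quadratic in the spinors at that vertex. It is therefore determined by the networks of lowest spin, which are evaluated by Schur's lemma. No determinant or Pfaffian is expanded, and no terms have to be cancelled against each other. The generating functional of the discrete-coherent basis is obtained as a special case.
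\end{abstract}

\section{Introduction}

Spin foam models of quantum gravity are assembled from contractions of $\SU(2)$ intertwiners along the edges of a graph $\Gamma$. With the coherent intertwiners of Livine and Speziale \cite{LS}, such a contraction is an integral over one group element for each vertex, and it depends on a spin and two spinors for each edge. Freidel and Hnybida \cite{FH} found that a suitably weighted sum over the spins has the closed form
\begin{equation}\label{intro}
\cA_\Gamma(z)=\Big(1+\sum_C A_C(z)\Big)^{-2}.
\end{equation}
Here $C$ runs over the unions of disjoint cycles of $\Gamma$, and $A_C$ is a signed product of spinor brackets. This is the main theorem of Hnybida's thesis \cite[Section 6.1]{H}. Its power series expansion gives a Racah formula for every graph.

Formulae of this kind go back to Schwinger \cite{Sch} and Bargmann \cite{Bar}, who treated the $6j$ symbol. Westbury \cite{W} obtained one for the chromatic evaluation of planar trivalent graphs, and Garoufalidis and van der Veen \cite{GV} removed the planarity assumption. In the trivalent setting, Costantino and March\'e \cite{CM} gave a proof using Gaussian integrals and dimers, and Bonzom, Costantino and Livine \cite{BCL} related the formula to a Grassmann integral by supersymmetry. Bonzom and Livine \cite{BL} studied the two-vertex graph of any valence.

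For arbitrary graphs there are two proofs of (\ref{intro}) in \cite{FH,H}, and both begin by writing $\cA_\Gamma$ as an inverse determinant. The first develops a noncommutative ``loop determinant'', proves its invariance under row operations by cancellations among cycle covers, and then runs an induction. The second expands a Pfaffian in cycle covers and uses the Pl\"ucker relation to cancel the loops which meet at a vertex. The first proof can be abridged by quoting Dyson's theorem on self-dual quaternion matrices \cite{D}, but that theorem is itself the required cycle expansion.

The proof given here never forms the determinant. It rests on one observation: the dependence of $\cA_\Gamma$ on the spinors at any single vertex has the form
\[
\cA_\Gamma=\cA_0\,(1-b)^{-2},
\]
where $\cA_0$ does not involve these spinors and $b$ is quadratic in them. Hence $\cA_\Gamma^{-1/2}$ can be read off from the networks in which the spins at each vertex add up to at most one, and these networks are the unions of disjoint cycles.

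Two of our ingredients are borrowed. The conversion of group integrals into Gaussian integrals is the starting point of \cite{FH}, and relies on an identity of Livine and Tambornino \cite{LT}. We include its three-line proof. The plan of showing that a square root is multilinear, and then computing only its multilinear terms, comes from the proofs of the Kac--Ward formula by Lis \cite{Lis} and by Aizenman and Warzel \cite{AW}. These authors get multilinearity by expanding a determinant or a resolvent in walks and reversing the walks. What we add is that for spin networks it follows directly from gauge invariance.

Section \ref{sec:coh} contains the complete proof of (\ref{intro}). In Section \ref{sec:gen} we deduce the second evaluation of \cite{FH,H}, that of the discrete-coherent generating functional.

\section{Evaluating the Coherent Amplitude}\label{sec:coh}

We first fix conventions, which agree with those of \cite{H}. For spinors $z,w\in\C^2$ we write
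\[
[z|=(-z^1,\ z^0),\qquad [z|w\ket=z^0w^1-z^1w^0,\qquad \check z=(-\bar z^1,\ \bar z^0)^t .
\]
The bracket is antisymmetric, and $[gz|=[z|g^{-1}$ for $g\in\SU(2)$. Consequently
\begin{equation}\label{flip}
[z|g|w\ket=-[w|g^{-1}|z\ket .
\end{equation}

Let $\Gamma$ be a finite oriented graph with vertices $V_\Gamma$ and edges $E_\Gamma$. Multiple edges and self-loops are allowed. Each edge gives two \emph{directed edges}: the positive one $e$ and its reverse $e^{-1}$. A directed edge $e$ has a source $s_e$ and a target $t_e$, and carries a spinor $z_e$ which is said to be \emph{at} the vertex $s_e$. We put $\tilde z_e=z_{e^{-1}}$. Given spins $j_e=j_{e^{-1}}\in\{0,\frac12,1,\dots\}$, let $J_v$ be the sum of $j_e$ over the directed edges with source $v$. The coherent generating functional is
\begin{equation}\label{defA}
\cA_\Gamma(z)=\sum_{\{j_e\}}\ \prod_{v\in V_\Gamma}(J_v+1)!\int\prod_{v\in V_\Gamma}\rd g_v\prod_{e\in E_\Gamma}\frac{[z_e|g_{s_e}g_{t_e}^{-1}|\tilde z_e\ket^{2j_e}}{(2j_e)!},
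\end{equation}
where $\rd g$ is the normalized Haar measure. Each term is a polynomial, homogeneous of degree $2J_v$ in the spinors at $v$. It vanishes unless every $J_v$ is an integer, as one sees by changing $g_v$ to $-g_v$.

\begin{definition}\label{cycles}
A \emph{simple loop} is a sequence $(e_1,\dots,e_n)$ of directed edges, with $n\ge1$ and indices modulo $n$, such that $t_{e_i}=s_{e_{i+1}}$ and no edge of $\Gamma$ is used twice. It is a \emph{cycle} if the vertices $s_{e_i}$ are distinct. Sequences which differ by rotation or reversal are identified. The amplitude of a cycle $c$ is
\begin{equation}\label{Ac}
A_c=-(-1)^{|c|}\prod_{i=1}^n[\tilde z_{e_i}|z_{e_{i+1}}\ket ,
\end{equation}
where $|c|$ is the number of positive $e_i$. A \emph{disjoint cycle union} $C$ is a nonempty set of cycles, no two of which share a vertex, and $A_C=\prod_{c\in C}A_c$.
\end{definition}

Reversing $c$ multiplies both the sign and the product in (\ref{Ac}) by $(-1)^n$, so $A_c$ is well defined.

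\subsection{The Gaussian Integral}

Let $\HH$ be the space of quaternions, that is, of $2\times2$ matrices $q$ with columns $w,\check w$ for some $w\in\C^2$. In polar coordinates $q=rg$ and $q^\dagger=rg^{-1}$, with $r\geq0$ and $g\in\SU(2)$. The standard Gaussian measure on $\HH\cong\mathbb{R}^4$ is
\[
\rd\mu=\pi^{-2}e^{-\bra w|w\ket}\,\rd^4w=2r^3e^{-r^2}\rd r\,\rd g ,
\]
and it satisfies
\begin{equation}\label{radial}
\int\rd\mu\;r^{2J}=(J+1)!,\qquad\quad\int\rd\mu\;e^{br^2}=(1-b)^{-2}\quad\text{for }|b|<1 .
\end{equation}
Let $D$ be the convex domain on which $\sum_{s_e=v}|z_e|^2<2$ for every vertex $v$.

\begin{lemma}\label{gauss}
The series (\ref{defA}) converges absolutely and locally uniformly on $D$, where
\begin{equation}\label{eq:gauss}
\cA_\Gamma(z)=\int\prod_{v\in V_\Gamma}\rd\mu(q_v)\;e^{S},\qquad S=\sum_{e\in E_\Gamma}[z_e|q_{s_e}q_{t_e}^\dagger|\tilde z_e\ket .
\end{equation}
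\end{lemma}

\begin{proof}
Expand $e^S$ in powers of the summands of $S$. The term with exponents $2j_e$ is $\prod_v r_v^{2J_v}$ times the integrand of (\ref{defA}), and by (\ref{radial}) the radial integrals supply the factors $(J_v+1)!$. The expansion is dominated by $\exp\big(\frac12\sum_v r_v^2\sum_{s_e=v}|z_e|^2\big)$, which is integrable for $z\in D$.
\end{proof}

\subsection{Gauge Fixing at a Vertex}

We now integrate over every vertex but one. Gauge invariance leaves the result very little freedom.

\begin{lemma}\label{vertex}
Fix a vertex $v$. Near $z=0$ we have
\begin{equation}\label{eq:vertex}
\cA_\Gamma=\cA_0\,(1-b)^{-2},
\end{equation}
where $\cA_0$ and $b$ are holomorphic, $\cA_0$ is independent of the spinors at $v$, and $b$ is homogeneous of degree two in them.
\end{lemma}

\begin{proof}
Let $F(q_v)$ be the integral of $e^S$ over all $q_u$ with $u\neq v$. Multiplying all the quaternions on the right by the same $g\in\SU(2)$ changes neither $S$ nor the measures. Hence $F(rg)=F(r\one)$.

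Set $q_v=r\one$, and collect the real coordinates of the other quaternions in a vector $y$. Sorting the edges by whether they have zero, one or two ends at $v$, we get
\[
S-y^ty=-y^tMy+r\,m^ty+r^2a .
\]
The symmetric matrix $M$ is close to the identity and is independent of the spinors at $v$. The vector $m$ is linear in these spinors, and the scalar $a$ is quadratic in them. Completing the square in $y$ gives
\[
F(r\one)=F(0)\,e^{br^2},\qquad b=a+\tfrac14\,m^tM^{-1}m .
\]
(For real $M$ and $m$ this is a translation of $y$, and the complex case follows because both sides are holomorphic in $M$ and $m$.) Put $\cA_0=F(0)$ and integrate over $q_v$ using (\ref{radial}).
\end{proof}

\subsection{The Lowest Spins}

In the ring of formal power series in the components of the spinors, let $I$ be the ideal generated by the monomials which have degree at least three in the spinors at some one vertex. We write $\equiv$ for equality modulo $I$. Since $A_c$ has degree two at each vertex of $c$,
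\begin{equation}\label{nil}
A_cA_{c'}\equiv0\quad\text{whenever $c$ and $c'$ share a vertex.}
\end{equation}

\begin{lemma}\label{low}
We have $\cA_\Gamma\equiv\prod_c(1-2A_c)$, where the product is over all cycles of $\Gamma$.
\end{lemma}

\begin{proof}
Modulo $I$, only the terms of (\ref{defA}) with every $J_v\in\{0,1\}$ remain. If each edge is drawn $2j_e$ times, every vertex then has valence zero or two. So the edges of nonzero spin form vertex-disjoint components, each of which is a cycle of spin $\frac12$ or a single edge of spin $1$ with distinct ends. The term factorizes over these components, with a weight $(J_v+1)!=2$ for each of their vertices.

Consider a cycle $c=(e_1,\dots,e_n)$, and let $g_i$ be the group element at $s_{e_i}$. Applying (\ref{flip}) to the $n-|c|$ negative edges, we find that its integrand is
\[
(-1)^{n-|c|}\prod_{i=1}^n[z_{e_i}|g_ig_{i+1}^{-1}|\tilde z_{e_i}\ket
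=(-1)^{n-|c|}\tr\prod_{i=1}^n\Big(g_i^{-1}|\tilde z_{e_{i-1}}\ket[z_{e_i}|g_i\Big).
\]
By Schur's lemma, $2\int\rd g\;g^{-1}Ng=(\tr N)\one$ for any $2\times2$ matrix $N$. The cycle therefore contributes
\[
2(-1)^{n-|c|}\prod_{i=1}^n[z_{e_i}|\tilde z_{e_{i-1}}\ket=-2A_c .
\]
An edge $e$ of spin $1$ is computed in the same way, as the closed path $(e,e^{-1})$. It contributes zero, because the product contains $[z_e|z_e\ket$. Thus $\cA_\Gamma\equiv1+\sum_C\prod_{c\in C}(-2A_c)$, which is the claim by (\ref{nil}).
\end{proof}

Combining the last two lemmas gives the main theorem.

\begin{theorem}[Freidel--Hnybida]\label{main}
For every finite oriented graph $\Gamma$,
\begin{equation}\label{eq:main}
\cA_\Gamma(z)=\Big(1+\sum_CA_C(z)\Big)^{-2},
\end{equation}
where the sum is over the disjoint cycle unions of $\Gamma$. The identity holds on $D$, and so also as an identity of power series and of meromorphic continuations.
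\end{theorem}

\begin{proof}
Let $P=\cA_\Gamma^{-1/2}$, taken as the power series with constant term $1$. For each vertex $v$, Lemma \ref{vertex} gives $P=\cA_0^{-1/2}(1-b)$, which has degree at most two in the spinors at $v$. So no monomial of $P$ lies in $I$.

Put $Q=\prod_c(1+A_c)$. Since $A_c^2\equiv0$, we have $1-2A_c\equiv(1+A_c)^{-2}$, and Lemma \ref{low} says that $P^{-2}\equiv Q^{-2}$. Hence $(P-Q)(P+Q)\equiv0$. The series $P+Q$ has constant term $2$ and is invertible, so by (\ref{nil})
\[
P\equiv Q\equiv1+\sum_CA_C .
\]
Neither the left nor the right side has a monomial in $I$, so they are equal. This proves $\cA_\Gamma\cdot(1+\sum_CA_C)^2=1$ near $z=0$, and hence on all of $D$.
\end{proof}

\subsection{Illustration}

Take first the theta graph, with $n$ edges running from a vertex with spinors $z_i$ to a vertex with spinors $w_i$. Its cycles are the pairs of edges, and any two cycles meet. At either vertex Lemma \ref{vertex} holds with
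\[
\cA_0=1,\qquad b=\sum_{i<j}[z_i|z_j\ket[w_i|w_j\ket ,
\]
so in this case (\ref{eq:vertex}) is already the whole formula.

Next take the tetrahedron, with edges oriented from $i$ to $j$ for $i<j$. Let $z^i_j$ be the spinor at $i$ on the edge towards $j$, and write $B_{12\cdots p}=[z^1_p|z^1_2\ket[z^2_1|z^2_3\ket\cdots[z^p_{p-1}|z^p_1\ket$. There are seven cycles, and again any two meet. The theorem gives the generating functional of the $6j$ symbol,
\[
\cA_\Gamma=\big(1-B_{123}-B_{124}-B_{134}-B_{234}+B_{1234}-B_{1243}-B_{1324}\big)^{-2}.
\]
At the vertex $4$, the factor $\cA_0=(1-B_{123})^{-2}$ is the functional of the opposite triangle, and
\[
b=\frac{B_{124}+B_{134}+B_{234}-B_{1234}+B_{1243}+B_{1324}}{1-B_{123}} .
\]

\section{The Discrete-Coherent Generating Functional}\label{sec:gen}

The second functional of \cite{FH} and \cite[Section 6.2]{H} generates contractions of intertwiners which are monomials in the brackets. In those works it is evaluated by a separate Pfaffian computation. We show that it is the coherent functional of an auxiliary graph, so that Theorem \ref{main} applies.

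\begin{definition}
A \emph{corner} of $\Gamma$ is an unordered pair of distinct directed edges with the same source. To each corner $\{e,e'\}$ attach a complex number $\tau_{ee'}=-\tau_{e'e}$. To each $e\in E_\Gamma$ attach a spinor $w_e$, and put $w_{e^{-1}}=\check w_e$. For small $\tau$ define
\begin{equation}\label{defG}
\cG_\Gamma(\tau)=\int\prod_{e\in E_\Gamma}\rd\mu(w_e)\;\exp\Big(\sum_{\{e,e'\}}\tau_{ee'}[w_e|w_{e'}\ket\Big),
\end{equation}
where the sum is over the corners. The amplitude of a simple loop $\ell=(e_1,\dots,e_n)$ with $|\ell|$ positive edges is
\[
A_\ell=-(-1)^{|\ell|}\prod_{i=1}^n\tau_{e_i^{-1}e_{i+1}} .
\]
\end{definition}

\begin{theorem}[Freidel--Hnybida]\label{second}
For every finite oriented graph $\Gamma$,
\[
\cG_\Gamma(\tau)=\Big(1+\sum_L\prod_{\ell\in L}A_\ell\Big)^{-2},
\]
where $L$ runs over the nonempty sets of simple loops, no two of which share an edge.
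\end{theorem}

\begin{proof}
For $e\in E_\Gamma$ let $q_e=q_{e^{-1}}$ be the quaternion whose adjoint has columns $w_e,\check w_e$. It is distributed according to $\rd\mu$. Put $u_e=(1,0)^t$ for positive $e$ and $u_e=(0,1)^t$ for negative $e$. Then $w_e=q_e^\dagger u_e$ for every directed edge, and so
\[
[w_e|w_{e'}\ket=[u_e|q_eq_{e'}^\dagger|u_{e'}\ket .
\]
Let $\Lambda$ be the graph whose vertices are the edges of $\Gamma$ and whose edges are the corners of $\Gamma$. Orient each corner arbitrarily, say as $(e,e')$, and place the spinors $\lambda u_e$ and $\lambda u_{e'}$ at its two ends, where $\lambda^2=\tau_{ee'}$. Now (\ref{defG}) is the integral (\ref{eq:gauss}) for $\Lambda$. Thus $\cG_\Gamma=\cA_\Lambda$, and it remains to identify the cycles of $\Lambda$.

Since $[u_e|u_e\ket=0$, a cycle $c$ of $\Lambda$ has zero amplitude unless, each time it arrives at a vertex of $\Lambda$ through a directed edge $e$, it leaves through $e^{-1}$. Its successive corners are then $(e_1^{-1},e_2),\dots,(e_n^{-1},e_1)$ for a simple loop $\ell=(e_1,\dots,e_n)$ of $\Gamma$. Every simple loop arises from exactly one such cycle, and vertex-disjoint cycles correspond to edge-disjoint loops.

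Each of the $n-|c|$ corners traversed against its orientation has $\lambda^2=-\tau_{e_i^{-1}e_{i+1}}$. Each of the $n-|\ell|$ negative edges has $[u_{e_i}|u_{e_i^{-1}}\ket=-1$. The other corners and edges give no sign, so
\[
A_c=-(-1)^{|c|}(-1)^{n-|c|}(-1)^{n-|\ell|}\prod_{i=1}^n\tau_{e_i^{-1}e_{i+1}}=A_\ell .
\]
Theorem \ref{main}, applied to $\Lambda$, finishes the proof.
\end{proof}

\section{Conclusion}

We have evaluated both spin network generating functionals, for arbitrary graphs, using polar coordinates, the completion of a square and Schur's lemma. The argument also accounts for the shape of the answer. The exponent $2$ is half the real dimension of the quaternions, on whose spheres the gauge group acts transitively. The loops must be disjoint wherever the Gaussian variables sit, because Lemma \ref{vertex} bounds the degree there. These variables sit on the vertices for $\cA_\Gamma$ and on the edges for $\cG_\Gamma$, which is why the first sum is over vertex-disjoint cycles and the second is over edge-disjoint loops.

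\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and S.~Warzel, \emph{Kac--Ward formula and its extension to order-disorder correlators through a graph zeta function}, J. Stat. Phys. \textbf{173} (2018), arXiv:1709.06052.

\bibitem{Bar} V.~Bargmann, \emph{On the representations of the rotation group}, Rev. Mod. Phys. \textbf{34} (1962) 829--845.

\bibitem{BCL} V.~Bonzom, F.~Costantino and E.~R.~Livine, \emph{Duality between spin networks and the 2D Ising model}, Commun. Math. Phys. \textbf{344} (2016), arXiv:1504.02822.

\bibitem{BL} V.~Bonzom and E.~R.~Livine, \emph{Generating functions for coherent intertwiners}, Class. Quantum Grav. \textbf{30} (2013), arXiv:1205.5677.

\bibitem{CM} F.~Costantino and J.~March\'e, \emph{Generating series and asymptotics of classical spin networks}, J. Eur. Math. Soc. \textbf{17} (2015), arXiv:1103.5644.

\bibitem{D} F.~J.~Dyson, \emph{Correlations between eigenvalues of a random matrix}, Commun. Math. Phys. \textbf{19} (1970) 235--250.

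\bibitem{FH} L.~Freidel and J.~Hnybida, \emph{On the exact evaluation of spin networks}, J. Math. Phys. \textbf{54} (2013), arXiv:1201.3613.

\bibitem{GV} S.~Garoufalidis and R.~van der Veen, with an appendix by D.~Zagier, \emph{Asymptotics of classical spin networks}, Geom. Topol. \textbf{17} (2013), arXiv:0902.3113.

\bibitem{H} J.~Hnybida, \emph{Generating Functionals for Spin Foam Amplitudes}, PhD thesis, University of Waterloo (2014), arXiv:1411.2049.

\bibitem{Lis} M.~Lis, \emph{A short proof of the Kac--Ward formula}, Ann. Inst. Henri Poincar\'e D \textbf{3} (2016) 45--53, arXiv:1502.04322.

\bibitem{LS} E.~R.~Livine and S.~Speziale, \emph{A new spinfoam vertex for quantum gravity}, Phys. Rev. D \textbf{76} (2007) 084028.

\bibitem{LT} E.~R.~Livine and J.~Tambornino, \emph{Spinor representation for loop quantum gravity}, J. Math. Phys. \textbf{53} (2012) 012503.

\bibitem{Sch} J.~Schwinger, \emph{On Angular Momentum}, U.S. Atomic Energy Commission report NYO-3071 (1952).

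\bibitem{W} B.~W.~Westbury, \emph{A generating function for spin network evaluations}, Banach Center Publ. \textbf{42} (1998) 447--456.

\end{thebibliography}

\end{document}
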